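\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{A}}

\begin{document}

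\title[The elementary theory of reductions]{The elementary theory of the reductions of a multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_1,\ldots,G_s$ be finitely generated multiplicative subgroups of a number field. Take any first--order statement about the residue field at a prime $\p$ and the reductions of the $G_j$ modulo $\p$. We prove that the primes satisfying it have a density, that this density is a computable rational combination of Euler products of Artin type, and that one can decide whether it equals $0$ or $1$. In contrast with Ax's theorem on finite fields, no algorithm decides whether such a statement holds for all but finitely many primes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Aim}
Here are three assertions about a prime number $p\geqslant5$:
\begin{itemize}
\item[(A)] every residue class modulo $p$ has the form $2^m+2^n$;
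\item[(B)] every residue class modulo $p$ has the form $2^m-3\cdot2^n$;
\item[(C)] for every $x\not\equiv0,1$, one of $x$, $1-x$, $x(1-x)$ is a power of $2$ modulo $p$.
\end{itemize}
How often are they true? The three densities are
$$\frac{17}{24}\,,\qquad \frac{921}{920}\prod_\ell\Big(1-\frac{\ell}{\ell^3-1}\Big)\,,\qquad \frac74\prod_\ell\Big(1-\frac1{\ell(\ell-1)}\Big)\,.$$
We show that \emph{every} assertion built from addition, multiplication, quantifiers and the reductions of finitely generated multiplicative groups has a density given by a formula of this kind. Moreover, a single algorithm finds all these formulas.

So far such formulas have been found for particular multiplicative properties. Following Hasse \cite{Hasse}, Debry and Perucca \cite{DP} gave one for the property that the reduction of a group has order prime to $\ell$. Assuming the Riemann hypothesis for Dedekind zeta functions, Hooley \cite{Hooley}, Cooke--Weinberger \cite{CW} and Lenstra \cite{Lenstra} treated Artin's primitive root problem, and Stephens \cite{Stephens} and Moree--Stevenhagen \cite{MS} treated its two--variable version. Many further variants are described in \cite{Moree}. The most general framework known to us is that of J\"arviniemi and Perucca \cite{JP}, who prescribe the indices of several reductions at once.

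For statements about the residue field alone there is a complete answer, due to Ax \cite{Ax}: up to finitely many primes they are Frobenius conditions, and their truth is decidable. If one fixes the indices of the reductions, Ax's theorem applies to our statements too. However, it then gives a separate Frobenius condition for each of the infinitely many values of the indices, which yields neither a finite formula nor a decision procedure. Our main step is to eliminate quantifiers uniformly in the indices.

\subsection{Illustration of the results}
For a rational function $R\in\Q(X)$ with $R(X)=1+O(X^{-2})$ at infinity we put
$$\EE(R):=\prod_\ell R(\ell)\,,$$
omitting the primes $\ell$ that are zeros or poles of $R$. A \emph{closed form} is a finite sum $\sum_a c_a\,\EE(R_a)$ with $c_a\in\Q$. The simplest case of our result concerns exponential congruences:

\begin{thm}\label{thm1}
Let $a_1,\ldots,a_m\in\Q^\times$ and let $f_1,\ldots,f_t$ be polynomials in $2m$ variables with integer coefficients. The primes $p$ for which the system
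$$f_i(n_1,\ldots,n_m,a_1^{n_1},\ldots,a_m^{n_m})\equiv0\pmod p\qquad(1\leqslant i\leqslant t)$$
has a solution in integers have a natural density. There is an algorithm that expresses this density as a closed form and decides whether it is $0$ and whether it is $1$.
\end{thm}

Now let $K$ be a number field and let $G_1,\ldots,G_s\subset K^\times$ be finitely generated subgroups of positive rank. (Finite groups are defined by equations, so nothing is lost by leaving them out.) Let $\LL$ be the first--order language of rings, with a constant for each element of $K$ and with unary predicates $P_1,\ldots,P_s$. We read the sentences of $\LL$ in the residue field $k_\p$, where $P_j$ stands for $(G_j\bmod\p)$. For a sentence $\varphi$ we consider
$$D(\varphi):=\dens\{\p:\ \varphi\text{ holds in }k_\p\}\,.$$

\begin{thm}\label{thm2}
Let $\varphi$ be a sentence of $\LL$.
\begin{itemize}
\item[(a)] There are a finite Galois extension $F/K$ and finitely many elements $b_i\in F^\times$ with the following property. For $\p$ outside a set of density zero, the truth of $\varphi$ in $k_\p$ is determined by the Frobenius element $\sigma$ of a prime $\PP\mid\p$ of $F$, together with the indices in $k_\p^\times$ of the reductions modulo $\PP$ of the groups $G_j$ and of the groups $\langle b_i\rangle$ with $\sigma b_i=b_i$.
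\item[(b)] The natural density $D(\varphi)$ exists and is a closed form.
\item[(c)] There is an algorithm which, given $K$, generators of the $G_j$ and $\varphi$, computes such a closed form and decides whether $D(\varphi)=0$ and whether $D(\varphi)=1$.
\end{itemize}
\end{thm}

By (a), Frobenius conditions and conditions on indices account for every elementary property of the reductions. By (c), the sentences that hold for a set of primes of density one form a decidable theory. Ax could also decide which sentences hold with finitely many exceptions. This part of his theorem does not survive:

\begin{thm}\label{thm3}
Let $K=\Q$, $s=1$ and $G_1=\langle2,3\rangle$. No algorithm decides whether a sentence of $\LL$ holds for all primes $p\geqslant5$, and none decides whether it holds for all but finitely many primes.
\end{thm}

We use the extended Riemann hypothesis: for every number field, the zeros of the Dedekind zeta function in the critical strip have real part $1/2$. It was established very recently; for proofs see the preprints \cite{ERH1} and \cite[Theorem~1.1]{ERH2}. It enters only through the estimate \eqref{cheb} below. The reader may also treat it as a hypothesis in Theorems~\ref{thm1}--\ref{thm3}, which to our knowledge are new in that reading too.

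Three questions are left open. The language $\LL$ cannot attach the same exponent to independent bases, so we say nothing about the prime divisors of $2^n+3^n+1$. We do not treat elliptic curves. Finally, we do not know whether Theorem~\ref{thm3} holds for a group of rank one.

\subsection{Overview of the paper}
After some preliminaries in Section~\ref{sec-prelim}, we write down in Section~\ref{sec-axioms} axioms that hold for almost all reductions. In Section~\ref{sec-qe} we prove that these axioms eliminate the quantifiers over the field. This turns any sentence into conditions on indices, whose density is shown to exist in Section~\ref{sec-existence} and is computed in Section~\ref{sec-closed}. The proofs of Theorems~\ref{thm1} and~\ref{thm2} are completed there. Theorem~\ref{thm3} is the subject of Section~\ref{sec-undec}, and Section~\ref{sec-examples} contains examples.

The argument of Section~\ref{sec-qe} refines the embedding lemma of Ax and Jarden--Kiehne \cite[Chapter~20]{FJ}. Genericity axioms similar to ours occur for algebraically closed fields in work of Tran \cite{Tran} and d'Elb\'ee \cite{dElbee}, and for finite fields with a character in work of Hrushovski \cite{Hrushovski} and Ludwig \cite{Ludwig}.

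\subsection{Notation}
The letter $\ell$ denotes a prime number and $v_\ell$ is the $\ell$--adic valuation. We write $\mu_m$ for the group of $m$--th roots of unity, and in $\bar\Q$ we fix generators $\zeta_m$ with $\zeta_{mn}^n=\zeta_m$. The index of $(W\bmod\p)$ in $k_\p^\times$ is $\ind_\p(W)$, and $\mathrm N\p=\sharp k_\p$. In each statement we ignore the finitely many primes at which one of the nonzero algebraic numbers involved is not a unit. Densities are natural densities, and \emph{almost all} means outside a set of density zero. The subgroup of $d$--th powers of an abelian group $C$ is $C^{[d]}$; for a field $k$ we write $k^{\times d}$. Haar probability measures are denoted by $\vol$.

\section{Kummer theory and linear congruences}\label{sec-prelim}

\subsection{Kummer covers of varieties}
Nonzero elements $x_1,\ldots,x_n$ of a field are \emph{$\ell$--independent} if the monomial $x^u$, with $u\in\Z^n$, is an $\ell$--th power only for $u\in\ell\Z^n$. For a closed subset $V$ of $\Gm^n\times\A^m$ we put
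$$V_N:=\{(y,z):\ (y_1^N,\ldots,y_n^N,z)\in V\}\,.$$
Let $d(n,m,e)$ be the product of the primes up to $\max(2,\,n!\,e^{n(n+m)})$.

\begin{lem}\label{covers}
Let $\Omega$ be an algebraically closed field, and let $V\subset\Gm^n\times\A^m$ be irreducible and defined by polynomials of degree at most $e$. Let $N$ and $d=d(n,m,e)$ be invertible in $\Omega$.
\begin{itemize}
\item[(a)] $V_N$ is irreducible if and only if the coordinates $x_1,\ldots,x_n$ are $\ell$--independent in $\Omega(V)$ for every $\ell\mid N$.
\item[(b)] If $V_d$ is irreducible, then so is $V_N$.
\end{itemize}
\end{lem}

\begin{proof}
The map $V_N\to V$ is a finite \'etale $\mu_N^n$--cover. Hence $V_N$ is irreducible exactly when its generic fibre is, and (a) is Kummer theory.

In (b) the $x_i$ are $2$--independent. Suppose that $x^u$ is constant for some $u\neq0$. We may take $u$ primitive, and since constants are squares this is a contradiction. So the divisors of the $x_i$ on the normalization of the projective closure of $V$ are linearly independent. Each is a difference of two hyperplane sections, so its coefficients are at most $\deg V\leqslant e^{n+m}$ in absolute value. The matrix of these coefficients thus has a nonzero $n\times n$ minor of size at most $n!\,e^{n(n+m)}$. For $\ell\nmid d$ the divisors remain independent modulo $\ell$, so the $x_i$ are $\ell$--independent. For $\ell\mid d$ they are so by assumption. Now apply (a).
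\end{proof}

\subsection{Linear congruences}

\begin{lem}\label{congr}
Let $w_1,\ldots,w_n\in\Z^m$, where $w_1,\ldots,w_m$ is the standard basis. One can compute a finite set $\Lambda\subset\Z^n\setminus\{0\}$ with the following property. For all integers $b_a$ and $d_a\geqslant1$ with $d_1=\cdots=d_m=1$, the system
$$w_a\cdot z\equiv b_a\pmod{d_a}\qquad(1\leqslant a\leqslant n)$$
has a solution $z\in\Z^m$ if and only if $\gcd_a(\lambda_ad_a)$ divides $\sum_a\lambda_ab_a$ for every $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
For each set $J$ of indices such that $(w_j)_{j\in J}$ is a basis of $\Q^m$, and each $a\notin J$, put into $\Lambda$ a nonzero integral relation among the $w_j$ with $j\in J\cup\{a\}$. The conditions are clearly necessary.

Conversely, it suffices to solve the system over each $\Z_{(\ell)}$. Put $w'_a=w_a/d_a$ and $b'_a=b_a/d_a$, and choose $J$ such that $v_\ell(\det(w'_j)_{j\in J})$ is minimal. Let $z\in\Q^m$ satisfy $w'_j\cdot z=b'_j$ for $j\in J$. For $a\notin J$, Cramer's rule gives $w'_a=\sum_jc_jw'_j$ with $c_j\in\Z_{(\ell)}$. The relation $\lambda$ attached to $(J,a)$ satisfies $\lambda_jd_j=-c_j\lambda_ad_a$, so its condition gives $b'_a-\sum_jc_jb'_j\in\Z_{(\ell)}$. Hence $w'_a\cdot z-b'_a\in\Z_{(\ell)}$ for all $a$. The first $m$ of these statements show that $z\in\Z_{(\ell)}^m$.
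\end{proof}

\subsection{Kummer theory of number fields}\label{sec-kummer}
Let $F/L$ be a finite Galois extension of number fields. Let $W=\langle\zeta_\nu,w_1,\ldots,w_r\rangle\subset L^\times$, where the $w_i$ are multiplicatively independent, and fix compatible roots $w_i^{1/m}$. Let $\chi$ be the cyclotomic character. For $g\in\Gal(\bar L/L)$ define $\xi=(\xi_0,\ldots,\xi_r)\in\Zh^{r+1}$ by
$$\chi(g)=1+\nu\xi_0\,,\qquad g(w_i^{1/m})=\zeta_m^{\xi_i}w_i^{1/m}\,.$$
The element $w^u:=\zeta_\nu^{u_0}w_1^{u_1}\cdots w_r^{u_r}$ has an $m$--th root which $g$ multiplies by $\zeta_m^{u\cdot\xi}$. So for a subgroup $W'\subset W$ we have
\begin{equation}\label{split}
g\text{ fixes }L(\zeta_m,\sqrt[m]{W'})\iff m\mid\nu\xi_0\ \text{ and }\ m\mid u\cdot\xi\ \text{ for all }w^u\in W'\,.
\end{equation}
It is enough to let $w^u$ run over generators of $W'$. Recall that a prime $\q\nmid m$ of $L$ splits completely in this field exactly when $m\mid\ind_\q(W')$.

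The next lemma is a form of the effective open image theorem of Kummer theory, compare \cite{PST}.

\begin{lem}\label{open}
One can compute a multiple $M$ of $\nu$ with the following property. Choose $g$ at random and condition on its restriction to $F(\zeta_{\nu M},w_1^{1/M},\ldots,w_r^{1/M})$. Then the $\ell$--adic components of $\xi$ are independent. For $\ell\mid M$ the component is uniformly distributed on a coset of $M\Z_\ell^{r+1}$. For $\ell\nmid M$ it is uniformly distributed on $\{\xi\in\Z_\ell^{r+1}:1+\nu\xi_0\in\Z_\ell^\times\}$.
\end{lem}

\begin{proof}
The map $g\mapsto((\xi_1,\ldots,\xi_r),\chi)$ is a homomorphism to $\Zh^r\rtimes\Zh^\times$. It suffices to find $M$ such that the image of $\Gal(\bar L/F)$ contains $M\Zh^r\rtimes\{\chi\equiv1\bmod\nu M\}$.

Let $W_0=\langle w_1,\ldots,w_r\rangle$. Let $h_1$ be the number of roots of unity in $F$, and let $h_2$ be the exponent of the torsion subgroup of $F^\times/W_0$, which can be computed inside a group of $S$--units. Put $h=h_1h_2$. If $w\in W_0$ is an $m$--th power in $F(\mu_\infty)$, then $w^{h_1}\in F^{\times m}$ by Schinzel's theorem on abelian binomials \cite{Schinzel}, and so $w^h\in W_0^{[m]}$. By Kummer duality, the image of $\Gal(\bar L/F(\mu_\infty))$ contains $h\Zh^r$.

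Let $F'=F(\zeta_h,w_1^{1/h},\ldots,w_r^{1/h})$ and let $\Delta$ be the absolute value of its discriminant. By the above, the image of $\Gal(\bar L/F')$ equals $h\Zh^r\rtimes\chi(\Gal(\bar L/F'))$. The conductor of $F'\cap\Q(\mu_\infty)$ divides $\Delta$, so $M=\nu h\Delta$ is as required.
\end{proof}

\subsection{Large indices are rare}
For fixed $L$ and $W$, the Riemann hypothesis for $L(\zeta_m,\sqrt[m]W)$ gives, uniformly in $m$,
\begin{equation}\label{cheb}
\sharp\{\q:\ \mathrm N\q\leqslant x,\ m\mid\ind_\q(W)\}=\frac{\li(x)}{[L(\zeta_m,\sqrt[m]W):L]}+O\big(\sqrt x\,\log(mx)\big)\,,
\end{equation}
see \cite[Th\'eor\`eme~4 and \S1]{Serre}. The following consequence is due to Hooley \cite{Hooley}.

\begin{lem}\label{hooley}
Suppose that $W$ has positive rank. As $y\to\infty$, the upper density of the primes $\q$ for which $\ind_\q(W)$ has a prime factor greater than $y$ tends to $0$. So does the upper density of those with $\ind_\q(W)>y$.
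\end{lem}

\begin{proof}
We may suppose that $W=\langle a\rangle$ and count only primes of degree one and norm at most $x$. We sort them by a prime factor $\ell>y$ of the index.

For $\ell\leqslant\sqrt x/\log^2x$ we use \eqref{cheb}. The degree is $\gg\ell^2$ by Lemma~\ref{open}, so the total is $O(\li(x)/y+x/\log^2x)$. For $\sqrt x/\log^2x<\ell\leqslant\sqrt x\log x$ we have $\mathrm N\q\equiv1\bmod\ell$, and the Brun--Titchmarsh inequality gives a total of $O(x\log\log x/\log^2x)$. For larger $\ell$, the prime $\q$ divides $a^n-1$ for some $n\leqslant\sqrt x/\log x$. Each such number has $O(n)$ prime divisors, giving $O(x/\log^2x)$. This proves the first claim.

A large index with no prime factor above a fixed $y_0$ forces $\ell^h\mid\mathrm N\q-1$ for some $\ell\leqslant y_0$ and some large $h$. The density of such primes tends to $0$ as $h\to\infty$, which proves the second claim.
\end{proof}

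\section{Axioms satisfied by almost all reductions}\label{sec-axioms}

For a field $k$ with subgroups $P_1,\ldots,P_s\subset k^\times$ we put
$$C:=k^\times/(P_1\cap\cdots\cap P_s)\,,$$
and we denote the projection by $\pi:k^\times\to C$. We always regard $C$ as a group with the $s$ distinguished subgroups $\pi(P_j)$.

\begin{defi}
The theory $T$ consists of the following axioms.
\begin{itemize}
\item[(T1)] $k$ is a field containing $K$ with exactly one extension of each finite degree, and the $P_j$ are subgroups of $k^\times$.
\item[(T2)] For all $n,m\geqslant0$ and $e\geqslant1$: if $V\subset\Gm^n\times\A^m$ is defined over $k$ by polynomials of degree at most $e$, and if $V_{d(n,m,e)}$ is irreducible over $\bar k$, then the map
$$V(k)\to C^n,\qquad(x,z)\mapsto(\pi(x_1),\ldots,\pi(x_n))$$
is surjective.
\end{itemize}
\end{defi}

This is a computable list of sentences of $\LL$. For (T1) see \cite{Ax}; the inclusion of $K$ is expressed by the addition and multiplication tables of the constants. In (T2) the number of equations can be bounded in terms of $n,m,e$. The components of $V_d$ have total degree at most $B=(de)^{n+m}$, so any union of them is cut out by polynomials of degree at most $B$, see \cite{Heintz}. Hence $V_d$ is irreducible if and only if it is nonempty and, whenever a product of two polynomials of degree at most $B$ vanishes on it, one of the factors does. Effective quantifier elimination for algebraically closed fields turns this into a quantifier--free condition on the coefficients.

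\begin{prop}\label{almostall}
Every sentence that follows from $T$ holds in $k_\p$ for almost all $\p$.
\end{prop}

\begin{proof}
A deduction uses finitely many axioms, so we may consider a single axiom. Each axiom in (T1) fails for only finitely many $\p$.

Consider the axiom (T2) for $(n,m,e)$, and discard the primes dividing $d(n,m,e)$. Let $N=\lcm_j\ind_\p(G_j)$. Then $N$ is invertible in $k_\p$ and $C=k_\p^\times/k_\p^{\times N}$. Given $V$ as in the axiom and $c_1,\ldots,c_n\in k_\p^\times$, we need a rational point on
$$\{(y,z):\ (c_1y_1^N,\ldots,c_ny_n^N,z)\in V\}\,.$$
Over $\bar k_\p$ this is isomorphic to $V_N$, which is irreducible by Lemma~\ref{covers}(b). By the Lang--Weil estimate \cite{LW} it has a point once $\mathrm N\p$ exceeds a bound depending only on $n,m,e,N$. So for each $y$ the axiom fails for only finitely many $\p$ with $N\leqslant y$. We conclude by Lemma~\ref{hooley}.
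\end{proof}

\section{Eliminating the quantifiers over the field}\label{sec-qe}

A \emph{group formula} is a first--order formula in the language of groups with $s$ unary predicates. If $\psi$ is one, we write $\psi[a_1,\ldots,a_m]$ for the statement that the elements $a_i\in k$ are nonzero and that $\psi(\pi(a_1),\ldots,\pi(a_m))$ holds in $C$. This can be expressed in $\LL$. A \emph{basic formula} in a tuple of variables $x$ is a formula
$$\exists y\ \big(f(x,y)=0\ \wedge\ \psi[g_1(x,y),\ldots,g_m(x,y)]\big)\,,$$
where $y$ is a single variable, $f$ and the $g_i$ are polynomials over $K$, and $f$ is monic in $y$.

\begin{thm}\label{qe}
Modulo $T$, every formula of $\LL$ is equivalent to a Boolean combination of basic formulas. Such a combination can be computed.
\end{thm}

The theorem will follow from the next statement.

\begin{prop}\label{transfer}
Let $k$ and $k'$ be models of $T$ with a common countable subfield $E\supset K$ that is relatively algebraically closed in both. Suppose that $\psi[a]$ has the same truth value in $k$ and in $k'$ for every group formula $\psi$ and every tuple $a$ from $E$. Then $k$ and $k'$ satisfy the same sentences of $\LL$ with parameters in $E$.
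\end{prop}

We begin its proof with a reduction. By assumption, $C$ and $C'$ are elementarily equivalent with the images of $E^\times$ as constants. By the Keisler--Shelah theorem \cite[Theorem~6.1.15]{CK} they have isomorphic ultrapowers. We replace $k$ and $k'$ by the corresponding ultrapowers, and then take a further nonprincipal ultrapower over $\N$. Now $k$ and $k'$ are $\aleph_1$--saturated, and there is an isomorphism $\beta:C\to C'$ that respects the distinguished subgroups and satisfies
$$\beta\pi(a)=\pi'(a)\qquad(a\in E^\times)\,.$$
We shall lift $\beta$, piece by piece, to the fields.

\subsection{Choosing good generators of the Galois groups}
Embed $\bar E$ in $\bar k$ and in $\bar k'$. The absolute Galois groups of $k$ and $k'$ are isomorphic to $\Zh$ and map onto $\Gal(\bar E/E)$. So they have topological generators $\sigma$ and $\sigma'$ that agree on $\bar E$.

For $x\in k^\times$ and $x'\in k'^\times$ write $x\sim_dx'$ if there are $d$--th roots $y$ of $x$ and $y'$ of $x'$ such that
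$$\sigma(y)/y=\sigma'(y')/y'\quad\text{in }\mu_d\subset\bar E\,.$$
Kummer theory identifies both $k^\times/k^{\times d}$ and $k'^\times/k'^{\times d}$ with $H^1(\Zh,\mu_d)=\mu_d/(\sigma-1)\mu_d$. Therefore $\sim_d$ is the graph of an isomorphism between these two cyclic groups. If $d'\mid d$, then $x\sim_dx'$ implies $x\sim_{d'}x'$.

\begin{lem}\label{generators}
We can choose $\sigma'$, still agreeing with $\sigma$ on $\bar E$, so that for all $d\geqslant1$
$$x\sim_dx'\quad\Longrightarrow\quad\beta\pi(x)/\pi'(x')\in C'^{[d]}\,.$$
\end{lem}

\begin{proof}
It suffices to treat prime powers $d=\ell^n$. Consider the procyclic pro--$\ell$ groups
$$X=\varprojlim k^\times/k^{\times\ell^n},\qquad X'=\varprojlim k'^\times/k'^{\times\ell^n},\qquad Y=\varprojlim C'/C'^{[\ell^n]}\,.$$
The relations $\sim_{\ell^n}$ define an isomorphism $\kappa:X\to X'$. We want the two surjections $\beta\pi$ and $\pi'\kappa$ from $X$ to $Y$ to coincide.

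If $\mu_\ell\not\subset E$, then $\sigma-1$ is bijective on $\mu_{\ell^n}$ and $X$ is trivial. If some $a\in E^\times$ is not an $\ell$--th power in $E$, then it is not one in $k$, so it generates $X$; both maps send it to $\pi'(a)$. In these two cases every choice of $\sigma'$ that agrees with $\sigma$ on $\bar E$ works.

In the remaining case $\mu_\ell\subset E$ and $E^\times=E^{\times\ell}$. Then $E$ has no cyclic extension of degree $\ell$. So the procyclic group $\Gal(\bar E/E)$ has trivial $\ell$--part, and $\mu_{\ell^n}\subset E$ for all $n$. Any two generators of $Y$ are powers of each other, so $\beta\pi=(\pi'\kappa)^{u_\ell}$ for some $u_\ell\in\Z_\ell^\times$.

Put $u_\ell=1$ in the first two cases, let $u=(u_\ell)_\ell\in\Zh^\times$, and replace $\sigma'$ by its power with exponent $u^{-1}$. This does not change its restriction to $\bar E$. For $\ell$ in the last case, it raises each symbol $\sigma'(y')/y'\in\mu_{\ell^n}$ to the power $u_\ell^{-1}$. Hence $\kappa$ is replaced by $\kappa^{u_\ell}$, as required.
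\end{proof}

\subsection{Extending embeddings}
Fix $\sigma'$ as in the lemma. Let $\Omega\subset\bar k$ be a countable, algebraically closed, $\sigma$--stable field containing $\bar E$. Call an $\bar E$--embedding $\Phi:\Omega\to\bar k'$ \emph{admissible} if
$$\Phi\sigma=\sigma'\Phi\qquad\text{and}\qquad\pi'(\Phi x)=\beta\pi(x)\ \text{ for all }x\in\Omega\cap k^\times\,.$$
The first condition implies $\Phi(\Omega\cap k)=\Phi(\Omega)\cap k'$, so the second makes sense.

\begin{lem}\label{extend}
For every $b\in k$, an admissible embedding of $\Omega$ extends to an admissible embedding of the algebraic closure $\Omega_1$ of $\Omega(b)$.
\end{lem}

\begin{proof}
\emph{Step 1: descent.} Form $R=\Omega_1\otimes_\Omega\bar k'$ by means of $\Phi$. It is a domain because $\Omega$ is algebraically closed. The automorphism $\tau=\sigma\otimes\sigma'$ has finite orbits, so it defines a continuous semilinear action of $\Gal(\bar k'/k')$ on $R$. By Galois descent $R=R^\tau\otimes_{k'}\bar k'$. The $k'$--algebra $R^\tau$ has countable dimension and contains $\Omega_1\cap k$.

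A $k'$--algebra homomorphism $h:R^\tau\to k'$ extends to an equivariant map $R\to\bar k'$. Its restriction to $\Omega_1$ is an equivariant embedding that extends $\Phi$. So it suffices to find $h$ such that
\begin{equation}\label{goal}
\pi'(h(x))=\beta\pi(x)\qquad\text{for all }x\in\Omega_1\cap k^\times\,.
\end{equation}
The multiplicativity of $h$ and \eqref{goal} are countably many first--order conditions on the values of $h$ at a basis of $R^\tau$. By saturation it is enough to satisfy finitely many of them. We are thus given $x_1,\ldots,x_t\in\Omega_1\cap k^\times$ and a finitely generated $k'$--algebra $S\subset R^\tau$ containing the $x_j^{\pm1}$. We need $h:S\to k'$ satisfying \eqref{goal} for these $x_j$.

\emph{Step 2: multiplicative coordinates.} Let $Q$ be the fraction field of $S$. Since $S\otimes_{k'}\bar k'\subset R$ is a domain, $\bar Q:=Q\otimes_{k'}\bar k'$ is a field. The group $Q^\times/k'^\times$ embeds in the divisor group of a normal projective model of $Q$, so it is free abelian. Hence there are $f_1,\ldots,f_n\in Q^\times$, forming part of a basis of this group, such that
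$$x_j=c_jf^{u_j}\qquad\text{with }c_j\in k'^\times,\ u_j\in\Z^n\,.$$

The $f_i$ are $\ell$--independent in $\bar Q$ for every $\ell$. Indeed, let $f^u=g^\ell$ with $g\in\bar Q$. The Galois conjugates of $g$ are constant multiples of $g$, so $g\in\bar k'^\times Q^\times$ by Hilbert's Theorem~90. Then $f^u\in k'^\times Q^{\times\ell}$, and so $\ell\mid u$.

Embed $V=\Spec S[f_1^{\pm1},\ldots,f_n^{\pm1}]$ in some $\Gm^n\times\A^m$ with first coordinates $f_i$. By Lemma~\ref{covers}(a), axiom (T2) applies to $V$. So for every $\gamma\in C'^n$ there is a homomorphism $h$ with $\pi'(h(f_i))=\gamma_i$ for all $i$. It remains to solve in $C'$ the system
\begin{equation}\label{system}
\gamma^{u_j}=\delta_j:=\beta\pi(x_j)/\pi'(c_j)\qquad(1\leqslant j\leqslant t)\,.
\end{equation}

\emph{Step 3: solving the system.} By the Smith normal form, \eqref{system} is solvable provided that
$$\textstyle\sum_ja_ju_j\in d\Z^n\quad\Longrightarrow\quad\prod_j\delta_j^{a_j}\in C'^{[d]}\qquad(a\in\Z^t,\ d\geqslant0)\,.$$
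Given such $a$ and $d$, put $x=\prod_jx_j^{a_j}$ and $c=\prod_jc_j^{a_j}$. Then $x=cg^d$ with $g\in Q^\times$, and $\prod_j\delta_j^{a_j}=\beta\pi(x)/\pi'(c)$.

If $d=0$, then $x\otimes1=1\otimes c$ in $R$. This forces $x\in\Omega$ and $c=\Phi(x)$, and we conclude because $\Phi$ is admissible.

If $d\geqslant1$, let $y\in\Omega_1$ be a $d$--th root of $x$. In the fraction field of $R$, the element $y'=y/g$ is a $d$--th root of $c$, so it lies in $\bar k'$. As $\tau$ fixes $g$, we have $\sigma(y)/y=\sigma'(y')/y'$. Thus $x\sim_dc$, and we conclude by Lemma~\ref{generators}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{transfer}]
The identity of $\bar E$ is admissible. An admissible $\Phi$ restricts to a field isomorphism $\Omega\cap k\to\Phi(\Omega)\cap k'$ over $E$ that respects each $P_j$. The conclusion of Lemma~\ref{generators} is symmetric in $k$ and $k'$, so Lemma~\ref{extend} applies to $\Phi^{-1}$ as well as to $\Phi$. These restrictions therefore form a back--and--forth system, which proves the proposition.
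\end{proof}

\begin{proof}[Proof of Theorem~\ref{qe}]
Let $a$ and $a'$ be tuples in models $k$ and $k'$ of $T$ that satisfy the same basic formulas. By compactness, the first assertion follows if we show that they satisfy the same formulas.

A condition $g(x)\neq0$ is equivalent to a basic formula, so we may identify $K(a)$ with $K(a')$. Let $E$ and $E'$ be the relative algebraic closures of this field in $k$ and $k'$. Call a $K(a)$--embedding of a subextension of $E$ into $E'$ \emph{good} if it preserves all statements $\psi[\,\cdot\,]$.

A finite subextension of $E$ has the form $K(a,b)$, where the minimal polynomial of $b$ is $f(a,Y)$ for some $f\in K[X,Y]$ monic in $Y$. Its elements are quotients of polynomials in $a$ and $b$, and its embeddings into $E'$ correspond to the roots of $f(a',Y)$ in $k'$. Suppose that none of these finitely many embeddings is good. For each of them choose a true statement $\psi[\,\cdot\,]$ that it fails to preserve. Their conjunction gives a basic formula that is true of $a$ and false of $a'$, a contradiction.

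So the good embeddings of each finite subextension form a nonempty finite set. Passing to the inverse limit gives a good embedding $E\to E'$. By symmetry $E'$ embeds in $E$ over $K(a)$. Since both fields are algebraic over $K(a)$, our embedding is an isomorphism, and Proposition~\ref{transfer} applies.

Finally, the axioms of $T$ are computable. Listing all deductions from $T$, we eventually find an equivalence of the required shape.
\end{proof}

\section{The existence of the density}\label{sec-existence}

\subsection{Reduction to group formulas}\label{sec-reduction}
Let $\varphi$ be a sentence. By Theorem~\ref{qe} and Proposition~\ref{almostall}, we may replace it, for almost all $\p$, by a Boolean combination of basic sentences. Let $F/K$ be the splitting field of the polynomials $f$ that occur.

Let $\PP\mid\p$ be a prime of $F$ with Frobenius element $\sigma$, let $L=F^\sigma$, and let $\q$ be the prime of $L$ below $\PP$, so that $k_\q=k_\p$. With finitely many exceptions $\p$, the roots of $f$ in $k_\p$ are the reductions of the roots of $f$ in $L$. Hence $\varphi$ is equivalent to a single statement $\psi_\sigma[a_\sigma]$ in $k_\q$. Here $\psi_\sigma$ is a group formula and $a_\sigma$ is a tuple from $L^\times$, and both can be computed from $\sigma$.

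Let $z_\sigma$ be the order of the centralizer of $\sigma$ in $\Gal(F/K)$. Each $\p$ whose Frobenius class contains $\sigma$ gives rise to exactly $z_\sigma/\ord(\sigma)$ primes $\q$. Up to density zero, we obtain in this way all primes of $L$ with Frobenius element $\sigma$ in $F/L$. Therefore
\begin{equation}\label{classes}
D(\varphi)=\sum_\sigma\frac{\ord(\sigma)}{z_\sigma}\,\dens\{\q\text{ of }F^\sigma:\ \mathrm{Frob}_\q=\sigma,\ \psi_\sigma[a_\sigma]\text{ holds in }k_\q\}\,,
\end{equation}
provided that the densities on the right exist. The sum runs over representatives of the conjugacy classes. From now on $\sigma$ and $L$ are fixed.

\subsection{Reduction to indices}
Let $W_1,\ldots,W_t$ be finitely generated subgroups of $L^\times$, with $W_j=G_j$ for $j\leqslant s$. Write $i_j=\ind_\q(W_j)$ and $i_0=1$.

\begin{defi}
A \emph{rule} $\Theta$ is a Boolean combination of inequalities
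$$v(a)+v(i_j)\leqslant v(b)+v(i_{j'})\,,$$
where $a,b$ are positive integers and $0\leqslant j,j'\leqslant t$. It \emph{holds at $\ell$} if it is true for $v=v_\ell$. It is \emph{tame} if it is true for every assignment of nonnegative values in which $v(i_0),\ldots,v(i_s)$ and all the $v(a),v(b)$ are zero. We denote by $S(\Theta)$ the set of primes $\q$ for which $\Theta$ holds at every $\ell$.
\end{defi}

\begin{prop}\label{rules}
Let $\psi$ be a group formula and let $a$ be a tuple from $L^\times$. Up to finitely many primes, the set of $\q$ for which $\psi[a]$ holds is a computable Boolean combination of sets $S(\Theta)$ with $\Theta$ tame. Each group $W_j$ with $j>s$ is generated by one monomial in $a$.
\end{prop}

\begin{proof}
A formula is \emph{positive primitive} if it is an existentially quantified conjunction of atomic formulas. We use the Baur--Monk theorem for abelian groups with distinguished subgroups \cite[Chapters~2 and~3]{Prest}. It says that in all such structures $\psi$ is equivalent to one Boolean combination of
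\begin{itemize}
\item[(i)] positive primitive formulas, and
\item[(ii)] sentences $[\theta(C):(\theta\wedge\theta')(C)]=m$, where $\theta,\theta'$ are positive primitive formulas in one variable and $m\geqslant1$.
\end{itemize}
The combination can be found by listing deductions. We show that (i) and (ii) define sets $S(\Theta)$.

Equality in $C$ is expressed by the predicates, since the distinguished subgroups have trivial intersection. Choose a generator of $k_\q^\times$, and let $x$ be an integer vector of logarithms of $a$. A positive primitive formula then says that a system
$$w_c\cdot z\equiv u_c\cdot x\pmod{i_{j(c)}}\qquad(1\leqslant c\leqslant n)$$
has an integer solution $z$. The vectors $w_c,u_c$ and the numbers $j(c)\leqslant s$ are given by the formula. We add the trivial congruences required by Lemma~\ref{congr}, with $u_c=0$ and $j(c)=0$. The system is then solvable if and only if
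$$t_\lambda:=\gcd\nolimits_c(\lambda_ci_{j(c)})\quad\text{divides}\quad u_\lambda\cdot x\qquad(\lambda\in\Lambda),\qquad\text{where }u_\lambda=\textstyle\sum_c\lambda_cu_c\,.$$
Discard the $\lambda$ with $u_\lambda=0$. Write $u_\lambda=g_\lambda u'_\lambda$ with $g_\lambda\geqslant1$ and $u'_\lambda$ primitive. Every $i_j$ divides $\mathrm N\q-1$, so $t_\lambda$ divides $(\mathrm N\q-1)u_\lambda$, hence it divides $g_\lambda(\mathrm N\q-1)$. The condition for $\lambda$ thus becomes
$$t_\lambda\ \mid\ g_\lambda\gcd(u'_\lambda\cdot x,\ \mathrm N\q-1)=g_\lambda\ind_\q\langle a^{u'_\lambda}\rangle\,.$$
Taking valuations gives a rule. It is tame because $v(t_\lambda)=0$ in the assignments that define tameness. This settles (i).

If $\theta$ has one variable, the same computation shows that $\theta(C)$ has index
$$t_\theta=\lcm\nolimits_\lambda\big(t_\lambda/\gcd(t_\lambda,g_\lambda)\big)$$
in $C$. So (ii) says that $t_{\theta\wedge\theta'}=m\,t_\theta$. Let $U$ be a common multiple of all the $g_\lambda$ that occur. Then $v(Ut_{\theta\wedge\theta'})$ and $v(Um\,t_\theta)$ are obtained by taking maxima and minima of terms $v(b)+v(i_j)$ with $j\leqslant s$. Their equality is a tame rule.
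\end{proof}

Together with Section~\ref{sec-reduction}, this proves Theorem~\ref{thm2}(a).

\subsection{The density as a Haar measure}
Let $W$ be generated by $W_1,\ldots,W_t$, and use the notation of Section~\ref{sec-kummer}. In view of \eqref{split}, we define for $g\in\Gal(\bar L/L)$
\begin{equation}\label{formalindex}
v_\ell(i_j):=\min\big(v_\ell(\nu\xi_0),\ \min\nolimits_uv_\ell(u\cdot\xi)\big)\qquad(1\leqslant j\leqslant t),
\end{equation}
where $w^u$ runs over generators of $W_j$. These numbers are finite outside a set of measure zero. Let $Z(\Theta)$ be the set of $g$ with $g|_F=\sigma$ for which $\Theta$ holds at every $\ell$.

\begin{prop}\label{haar}
If $\Theta$ is tame, then $\{\q\in S(\Theta):\mathrm{Frob}_\q=\sigma\}$ has density $\vol Z(\Theta)$.
\end{prop}

\begin{proof}
Define $S_y$ and $Z_y$ by imposing the condition on $F$, and imposing $\Theta$ only at the primes $\ell\leqslant y$. Let $m=\prod_{\ell\leqslant y}\ell^h$. By \eqref{split}, membership in $S_y$ is determined by the Frobenius class in $F(\zeta_m,\sqrt[m]W)$, unless $\ell^h\mid\mathrm N\q-1$ for some $\ell\leqslant y$. Membership in $Z_y$ is determined in the same way, unless $\ell^h\mid\chi(g)-1$ for some $\ell\leqslant y$. The exceptions have density and measure tending to $0$ as $h\to\infty$. So Chebotarev's theorem gives $\dens S_y=\vol Z_y$.

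As $y\to\infty$, the measure $\vol Z_y$ tends to $\vol Z(\Theta)$. Let $y$ exceed the constants in $\Theta$. By tameness, for every $\q\in S_y\setminus S(\Theta)$ one of $i_1,\ldots,i_s$ has a prime factor greater than $y$. We conclude by Lemma~\ref{hooley}.
\end{proof}

A conjunction of tame rules is tame, and $S(\Theta\wedge\Theta')=S(\Theta)\cap S(\Theta')$. By Proposition~\ref{rules} and inclusion--exclusion, each density in \eqref{classes} therefore exists. It is a computable integer combination of numbers $\vol Z(\Theta)$.

\section{A closed-form expression for the density}\label{sec-closed}

We first evaluate the local factors. Their rationality is an instance of Denef's theorem \cite{Denef}. For linear forms there is a direct argument, which also gives the dependence on $\ell$.

\begin{lem}\label{local}
Let $\omega_1,\ldots,\omega_m$ be nonzero integral linear forms in $n$ variables. Fix a Boolean combination of inequalities between the numbers $v_\ell(\omega_a(\xi))$ and the valuations of finitely many positive integers. Let $X_\ell\subset\Z_\ell^n$ be the set it defines.
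\begin{itemize}
\item[(a)] One can compute $\ell_0$ and $R\in\Q(X)$ such that $\vol X_\ell=R(\ell)$ for all $\ell>\ell_0$.
\item[(b)] For every $\ell$ and every coset $B$ of $\ell^h\Z_\ell^n$, the number $\vol(X_\ell\cap B)$ is rational and computable.
\end{itemize}
\end{lem}

\begin{proof}
For $k\in\N^m$, the inequalities $v_\ell(\omega_a(\xi))\geqslant k_a$ define a sublattice of $\Z_\ell^n$. Its dual is generated by $\Z_\ell^n$ and the $\ell^{-k_a}\omega_a$. Taking maximal minors shows that its measure is $\ell^{-\rho(k)}$, with
$$\rho(k)=\max_J\Big(\sum_{a\in J}k_a-v_\ell(\Delta_J)\Big)\,.$$
Here $J$ runs over the sets of linearly independent forms, $\Delta_J$ is the gcd of their maximal minors, and $\Delta_\emptyset=1$. By inclusion--exclusion,
$$\vol X_\ell=\sum_{\epsilon\in\{0,1\}^m}(-1)^{\epsilon_1+\cdots+\epsilon_m}\sum_{k\in\Pi}\ell^{-\rho(k+\epsilon)}\,,$$
where $\Pi\subset\N^m$ is defined by a Boolean combination of linear inequalities.

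Fix $\epsilon$, and split $\Pi$ into sets of the same kind on which $\rho(k+\epsilon)$ is affine. Each is a finite disjoint union of sets $k^{(0)}+\N k^{(1)}+\cdots+\N k^{(j)}$ with $k^{(1)},\ldots,k^{(j)}$ linearly independent \cite{ES}. Such a decomposition can be found by search, because Presburger arithmetic is decidable. On each piece the sum is a product of geometric series, which converge since $\rho(k)\geqslant\max_ak_a-O(1)$. So we obtain the value at $\ell$ of a computable rational function. The data $\Pi$ and $\rho$ depend on $\ell$ only through the valuations of finitely many known positive integers. This proves (a).

For (b), the intersection of $B$ with the above lattice is either empty, or a coset of the lattice obtained by adding the conditions $v_\ell(\xi_i)\geqslant h$. By Lemma~\ref{congr}, it is nonempty exactly when $k$ satisfies a computable Boolean combination of linear inequalities. We add this to the definition of $\Pi$ and argue as before.
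\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Part (a) and the existence of the density were proved in Section~\ref{sec-existence}.

\emph{The closed form.} It suffices to compute $\vol Z(\Theta)$ for a tame rule $\Theta$. By \eqref{formalindex}, the condition at $\ell$ has the form treated in Lemma~\ref{local}. Choose $\ell_0$ larger than the number $M$ of Lemma~\ref{open}, than the constants in $\Theta$, and than the bound of Lemma~\ref{local}(a).

Consider the event that $g|_F=\sigma$ and that $\Theta$ holds at all $\ell\leqslant\ell_0$. By Lemmas~\ref{open} and~\ref{local}(b), it has a computable rational measure $c$. This event and the conditions at the primes $\ell>\ell_0$ are mutually independent.

For $\ell>\ell_0$ let $X_\ell\subset\Z_\ell^{r+1}$ be the set where $\Theta$ fails. By tameness, at each of its points $v_\ell(i_j)>0$ for some $1\leqslant j\leqslant s$. So $\ell$ divides both $\xi_0$ and $u\cdot\xi$, where $w^u$ is a generator of $G_j$ of infinite order. These two forms are linearly independent, hence $\vol X_\ell=O(\ell^{-2})$. Moreover $X_\ell$ lies in the set where $1+\nu\xi_0$ is a unit, and that set has measure $1-1/\ell$. Thus $\Theta$ holds at $\ell$ with probability
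$$R(\ell)=1-\frac{\ell}{\ell-1}\vol X_\ell\,,$$
where $R=1+O(X^{-2})$ is a computable rational function. We obtain
$$\vol Z(\Theta)=c\prod_{\ell>\ell_0}R(\ell)\,,$$
which is a computable rational multiple of $\EE(R)$.

\emph{Deciding whether the density vanishes.} We avoid the question of linear relations between Euler products. The weights in \eqref{classes} are positive, and each density there is a sum of measures of sets
$$Z=Z(\Theta_0)\setminus\big(Z(\Theta_1)\cup\cdots\cup Z(\Theta_m)\big)$$
with all $\Theta_a$ tame. So it suffices to decide whether $\vol Z>0$.

For $J\subset\{1,\ldots,m\}$, say that \emph{pattern $J$} occurs at $\ell$ if $J$ is exactly the set of $a\in\{0,\ldots,m\}$ for which $\Theta_a$ fails at $\ell$. As above, its probability for $\ell>\ell_0$ is given by a computable rational function $R_J$, and $R_\emptyset=1+O(X^{-2})$. Enlarge $\ell_0$ so that each $R_J$ is either identically zero or positive at all $\ell>\ell_0$. Let $I$ be the union of the $J$ with $R_J\neq0$.

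Let $Z'$ be the event that $g|_F=\sigma$, that $\Theta_0$ holds at all $\ell\leqslant\ell_0$, and that each $\Theta_a$ with $a\in\{1,\ldots,m\}\setminus I$ fails at some $\ell\leqslant\ell_0$. Its measure is a computable rational number. Up to measure zero we have $Z\subset Z'$.

Conversely, suppose that $\vol Z'>0$. For each $J$ with $R_J\neq0$, prescribe pattern $J$ at its own prime above $\ell_0$. At all other primes above $\ell_0$ prescribe pattern $\emptyset$. By independence this defines a subset of $Z'$ of positive measure, and it is contained in $Z$.

Hence $\vol Z>0$ if and only if $\vol Z'>0$, which we can decide. Finally, $D(\varphi)=1$ means that $D(\neg\varphi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The order of $a_j$ modulo $p$ is prime to $p$. So as $n_j$ runs over $\Z$, the pair $(n_j,a_j^{n_j})$ runs over $\F_p\times(\langle a_j\rangle\bmod p)$. The solvability of the system is therefore an existential sentence of $\LL$, and Theorem~\ref{thm2} applies.
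\end{proof}

\section{The exceptional primes}\label{sec-undec}

Let $G=\langle2,3\rangle\subset\Q^\times$. To prove Theorem~\ref{thm3} we use a sparse set of primes, at which the index is close to a fixed power of $p$. The idea of coding finite structures at such a threshold is borrowed from the work of Shelah and Spencer on random graphs \cite{SS}. The use of quadratic residues goes back to Duret \cite{Duret}.

\begin{lem}\label{exactindex}
Fix $A\geqslant1$. For every sufficiently large prime $i$ there is a prime $p$ with $Ai^{31}<p\leqslant2Ai^{31}$ and $\ind_p(G)=i$.
\end{lem}

\begin{proof}
Put $x=Ai^{31}$ and $\Delta=\li(2x)-\li(x)$. Suppose that $4\nmid m$. Then $2$ and $3$ are $\ell$--independent in $\Q(\zeta_m)$ for every $\ell$: for odd $\ell$ by Schinzel's theorem, and for $\ell=2$ because $2$ is unramified in $\Q(\zeta_m)$. Hence $\Q(\zeta_m,\sqrt[m]G)$ has degree $m^2\phi(m)$, where $\phi$ is Euler's function.

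Apply \eqref{cheb} with $m=i$, and with $m=i\ell$ for the primes $\ell\leqslant x^{2/5}$. We have $\sum_\ell1/(\ell^2(\ell-1))<1/2$. So at least
$$\frac{\Delta}{2i^3}-O(x^{9/10}\log x)$$
primes in $(x,2x]$ have index divisible by $i$ but by none of these $i\ell$.

If the index of such a prime is not $i$, then $\sharp(G\bmod p)\leqslant y:=2x^{3/5}$. We count these primes as in \cite{Matthews}. By the pigeonhole principle, $p$ divides the numerator of some $2^a3^b-1\neq0$ with $|a|,|b|\leqslant\sqrt y$. There are $O(y)$ such numbers, each with $O(\sqrt y)$ prime factors. This accounts for $O(x^{9/10})$ primes. Since $\Delta/i^3\gg x^{28/31}/\log x$ and $28/31>9/10$, the lemma follows.
\end{proof}

For $t\in\F_p^{31}$ consider the definable set
$$X_t=\{x\in\F_p:\ x-t_j\in(G\bmod p)\ \text{ for }j=1,\ldots,31\}\,.$$

\begin{lem}\label{smallsets}
For every $A\geqslant20$ there are infinitely many primes $p$ for which some $X_t$ has between $A/4$ and $3A$ elements.
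\end{lem}

\begin{proof}
Take $p$ as in Lemma~\ref{exactindex}, let $i\to\infty$, and choose $t$ uniformly at random. The mean of $\sharp X_t$ is $\alpha=p\,((p-1)/(ip))^{31}$, which eventually lies in $[A/2,2A]$.

For $x\neq y$, the bound for Jacobi sums shows that the number of $z$ with $x-z$ and $y-z$ both in $(G\bmod p)$ is $p/i^2+O(\sqrt p)=(1+o(1))\,p/i^2$. So the mean of $\sharp X_t(\sharp X_t-1)$ is $(1+o(1))\alpha^2$. The variance of $\sharp X_t$ is therefore $\alpha+o(1)<\alpha^2/4$, and some $t$ satisfies $|\sharp X_t-\alpha|\leqslant\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Given $t\in\F_p^{31}$ and $u,v,w\in\F_p$, let $Y$ be the set of $x\in X_t$ for which $x+u$ is a nonzero square. Equip $Y$ with the binary relation ``$x+vy+w$ is a nonzero square''.

We claim that every binary relation on a set with $n\geqslant1$ elements arises in this way, up to isomorphism, for infinitely many $p$. By Weil's bound, if $z_1,\ldots,z_h\in\F_p$ are distinct and $p$ is large in terms of $h$, then a suitable $u$ gives the $z_a+u$ any prescribed Legendre symbols $\pm1$. Take a large $p$ and a set $X_t$ as in Lemma~\ref{smallsets}, with $A=20n$. First choose $u$ so that $\sharp Y=n$. Then choose $v$ so that the $n^2$ numbers $x+vy$, with $x,y\in Y$, are distinct. Finally choose $w$ to produce the given relation. This proves the claim.

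For a sentence $\eta$ about one binary relation, let $\eta^*$ be the sentence of $\LL$ saying that there are no $t,u,v,w$ for which $Y$ is a nonempty model of $\eta$. If $\eta$ has no finite model, then $\eta^*$ holds for all $p\geqslant5$. If $\eta$ has a finite model, then $\eta^*$ fails for infinitely many $p$. By Trakhtenbrot's theorem \cite{Trakhtenbrot}, no algorithm decides whether $\eta$ has a finite model.
\end{proof}

\section{Computations}\label{sec-examples}

In these examples $s=1$ and $P=P_1$. The general algorithm searches through deductions and is not practical, but for short sentences one can apply (T2) by hand.

\begin{exa}
Consider the sentence ``every element is a sum of two elements of $P$''. For $a\neq0$, the functions $x$ and $y$ on the line $x+y=a$ have simple zeros at distinct points. So they are $\ell$--independent for all $\ell$, and (T2) shows that $a\in P+P$. Modulo $T$, the sentence is thus equivalent to $-1\in P$. In odd characteristic this says that the reduction has even order.

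For $\langle2\rangle\subset\Q^\times$ we get the density $17/24$ of \cite{Hasse}, which is our answer for (A). Over $\Q(\zeta_8)$, the values computed in \cite{DP} give $55/56$ for $\langle12,18\rangle$ and $447/448$ for $\langle12,18\zeta_8\rangle$.
\end{exa}

\begin{exa}
In the same way, (B) is equivalent modulo $T$ to $3\in P$. With $W_1=\langle2\rangle$ and $W_2=\langle3\rangle$, this is the rule $v(i_1)\leqslant v(i_2)$. It fails at a large prime $\ell$ with probability
$$\sum_{k\geqslant0}\frac1{\ell^k(\ell-1)}\cdot\frac1{\ell^{k+1}}\cdot\frac{\ell-1}{\ell^{k+1}}=\frac\ell{\ell^3-1}\,.$$
The $k$--th term is the probability that $v_\ell(\xi_0)>k$, $v_\ell(\xi_1)>k$ and $v_\ell(\xi_2)=k$. We recover the constant of Stephens. The rational factor $921/920$ is given by the formula of \cite{MS}.
\end{exa}

\begin{exa}
By (T2), the pair $(\pi(x),\pi(1-x))$ takes every value in $C\times C$. So (C) says that the product of any two nontrivial elements of $C$ is trivial, which means that $\sharp C\leqslant2$.

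The index of $\langle2\rangle$ is divisible by $4$ with probability $1/[\Q(\zeta_4,\sqrt[4]2):\Q]=1/8$. It is divisible by an odd prime $\ell$ with probability $1/(\ell(\ell-1))$. The corresponding fields are linearly disjoint, so the density is
$$\frac78\prod_{\ell>2}\Big(1-\frac1{\ell(\ell-1)}\Big)=\frac74\prod_\ell\Big(1-\frac1{\ell(\ell-1)}\Big)=0.6544\ldots$$
\end{exa}

\begin{exa}
Consider the sentence ``every elliptic curve over $\F_p$ has a Weierstrass equation whose discriminant is a power of $2$''. The polynomial $-16(4a^3+27b^2)$ is absolutely irreducible, so by (T2) the discriminants meet every class of $C$. Changing the equation multiplies the discriminant by an arbitrary twelfth power. Hence the sentence is equivalent modulo $T$ to $C=C^{[12]}$, and its density is $(1-\frac12)(1-\frac16)=\frac5{12}$.
\end{exa}

\end{document}
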